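# Search-and-capture with many searchers as a $\Sigma GI/M/c$ queueing model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the accumulation of resources in a target that has $c$ exponential servers and is supplied by $M$ independent searchers. The combined deliveries do not form a renewal process, so the formulas of the $G/M/c$ queue do not apply. We show that the steady-state distribution is described by a finite recursion, which depends on the search only through the mean duration of a cycle. At fixed traffic intensity $\rho$, we bound the error from above and below in terms of the Laplace transform of the cycle time. For diffusive searchers the error decays as $\exp[-(\kappa+o(1))\sqrt M]$, and we determine $\kappa$. The recursion is therefore correct to all orders in $1/M$, whereas the Poisson and renewal approximations fail at first order. For one server it gives a stochastic lower bound for every $M$, and its mean remains accurate near blow-up whenever $M(1-\rho)^2\to\infty$.

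*Keywords*: search processes, first-passage times, queueing theory, superposition of renewal processes

## 1. Introduction

A searcher that repeatedly finds a target, delivers a resource and returns to reload generates a random sequence of bursts. If the target consumes these resources, their number evolves as a queue. Giral-Barajas and Bressloff [1] developed this connection for a particle diffusing in an interval and a target with $c$ servers. With one searcher the bursts form a renewal process. They could thus use the theory of the $G/M/c$ queue [2] to identify the configurations that lead to blow-up and to compute steady-state statistics. Later work added stochastic resetting [3] and searchers that are continually inserted and removed, for which the arrivals are Poisson [4].

A fixed population of $M>1$ searchers is harder to analyse. In [1], the distribution of one interval between bursts was computed and inserted into the $G/M/1$ formulas. This treats successive intervals as independent, which they are not. The appropriate model is the $\Sigma GI/M/c$ queue, whose input is a superposition of renewal processes.

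This queue has mostly been studied through approximations. These include renewal approximations [5, 6], approximations for the delay of an individual stream [7] and, recently, learned superposition operators [8]. Poisson limits for queues with many sources were proved in [9, 10]. Simulations by Albin [11] showed that the Poisson limit is approached slowly at high loads, and Newell [12] argued that it requires $M(1-\rho)^2\gg1$. Whitt [13] proved a heavy-traffic limit theorem for the case where this product is of order one. We are not aware of an earlier formula for the steady state that holds to all orders in $1/M$.

In this study we obtain the following main results. (i) For any number of servers, we give an explicit formula for the steady-state distribution and identify the exponential order of its error for diffusive searchers. (ii) We show that, for one server, the renewal approximation of [1] captures only a fraction $(1-\rho)^2$ of the leading correction to the Poisson limit. (iii) For one server, we prove a lower bound valid for all $M$ and an error bound that is uniform in the load. These turn Newell's criterion into a steady-state theorem with an exact correction term.

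Several ingredients are borrowed. Our recursion has the form of mean value analysis for closed networks [14], and it is related to factorial moment expansions [15]. The proofs use Lindeberg's replacement method, an intertwining relation for birth–death processes [16], analytic de-Poissonisation [17] and an adaptation of Buckholtz's argument on the zeros of truncated exponential series [18].

The paper is organised as follows. Section 2 formulates the model. In section 3 we state the main theorem and derive steady-state statistics, and in section 4 we prove the theorem. Section 5 treats the approach to blow-up. Technical estimates are collected in two appendices.

## 2. Multiple searchers and queueing theory

### 2.1. First-passage theory

Each searcher diffuses in $[0,L]$ with diffusivity $D$, starting from $x_0>0$. The target at $0$ is absorbing and the boundary at $L$ is reflecting. A cycle consists of a first passage to the target and an independent refractory time with Laplace transform $\widetilde\varphi$ and mean $\tau_{\rm cap}$. Denote the cycle time by $\Delta$ and its distribution function by $F$. Its Laplace transform and mean are [1]

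$$
\widetilde{\mathcal F}(s)=\widetilde\varphi(s)\frac{\cosh[\sqrt{s/D}\,(L-x_0)]}{\cosh[\sqrt{s/D}\,L]},\qquad T=\frac{x_0(2L-x_0)}{2D}+\tau_{\rm cap}. \tag{2.1}
$$

Our theorems apply to any positive cycle time with finite mean $T$, under one of the following conditions.

* **(H1)** Near the origin, $F$ has a density that tends to zero as $t\to0$.
* **(H2)** There is $R<\infty$ such that $\mathbb E[\Delta-u\mid\Delta>u]\le R$ whenever $F(u)<1$.

The transform (2.1) is integrable along the imaginary axis. Hence $F$ has a continuous density on $\mathbb R$ that vanishes for $t\le0$, and (H1) holds for every refractory time. The same argument covers the two-target model of [1] and the resetting model of [3]. The mean first-passage time from any point is at most $L^2/(2D)$, so (H2) holds for (2.1) if the refractory time is zero, constant or exponential.

### 2.2. Queueing theory

In steady state, the searchers generate $M$ independent stationary renewal processes. The arrival rate and traffic intensity are

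$$
\lambda=\frac MT,\qquad \rho=\frac{\lambda}{c\mu}.
$$

The stability condition $\rho<1$ used in [1] does not require renewal arrivals [19], and we assume it throughout.

We represent service by $c$ independent Poisson clocks of rate $\mu$. A ring of clock $j$ removes a resource if at least $j$ are present. With $n$ resources, the consumption rate is thus $\mu_n=\mu\min(n,c)$. In this construction, adding deliveries or raising the initial content never lowers the content at a later time.

Let $Q_h$ be the content at time $0$ of a queue that is empty at time $-h$. The steady-state content is the increasing limit $Q=\lim_{h\to\infty}Q_h$, and we write $P_n=\mathbb P[Q=n]$. Let $A(t)$ and $S(t)$ count the deliveries and rings in $[-t,0]$, and put $X=A-S$. Every ring is effective after the last time at which the content is below $c$. Therefore

$$
Q\le c-1+\sup_{t\ge0}X(t), \tag{2.2}
$$

with equality when $c=1$.

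For Poisson arrivals with traffic intensity $x$, the steady state is Erlang's distribution

$$
\pi_n(x)=\frac{1-x}{Z_c(x)}\,\frac{(cx)^n}{\prod_{j=1}^n\min(j,c)},\qquad Z_c(x)=\sum_{k=0}^{c-1}\Big(1-\frac kc\Big)\frac{(cx)^k}{k!}. \tag{2.3}
$$

We also need the relaxation rate of this queue. Define $Jg(n)=g(n+1)$, $\nabla=J-I$ and $V(n)=\mu\mathbf 1_{\{n<c\}}$. The generator with arrival rate $z$ is

$$
G_zg(n)=z\nabla g(n)+\mu_n[g(n-1)-g(n)].
$$

Since $\mu_{n+1}-\mu_n=V(n)$, direct substitution gives the intertwining relation

$$
\nabla G_z=H_z\nabla,\qquad H_z:=G_z-V. \tag{2.4}
$$

For $0<z<c\mu$, the operator $-H_z$ is bounded and self-adjoint on $\ell^2(\pi(z/c\mu))$. It is unitarily equivalent to the Jacobi matrix with diagonal entries $z+\mu_{n+1}$ and off-diagonal entries $-\sqrt{z\mu_{n+1}}$, $n\ge0$. Let $\gamma(z)$ be the bottom of its spectrum. This is the spectral gap of the $M/M/c$ queue, and it is continuous and homogeneous of degree one in $(z,\mu)$. For $c=1$ we have $\gamma(z)=(\sqrt\mu-\sqrt z)^2$.

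For general $c$, any spectrum below $(\sqrt{c\mu}-\sqrt z)^2$ consists of isolated eigenvalues, because the matrix has constant coefficients up to a finite-rank perturbation. Its quadratic form $\sum_n\pi_n[z(\nabla g)^2+Vg^2]$ vanishes only at $g=0$, so $\gamma(z)>0$. In this Hilbert space,

$$
\|e^{tH_z}\|\le e^{-\gamma(z)t},\qquad \|J\|\le\sqrt{c\mu/z},\qquad |g(n)|\le\pi_n^{-1/2}\|g\|. \tag{2.5}
$$

## 3. Steady-state statistics for many searchers

### 3.1. A universal distribution

Suppose that an arriving searcher found the target in the steady state generated by the other searchers alone. Balancing the transitions between levels $n-1$ and $n$ would then give

$$
\widehat P^{(m)}_n=\frac{m}{\mu_nT}\,\widehat P^{(m-1)}_{n-1}\quad(n\ge1),\qquad \widehat P^{(m)}_0=1-\sum_{n\ge1}\widehat P^{(m)}_n, \tag{3.1}
$$

for $m$ searchers, with $\widehat P^{(0)}_n=\mathbf 1_{\{n=0\}}$. We take (3.1) as a definition, and write $\widehat P_n=\widehat P_n^{(M)}$ and $\widehat m=\sum_nn\widehat P_n$.

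The recursion can be solved. Let $(m)_k=m(m-1)\cdots(m-k+1)$, and define a linear map on power series by

$$
\mathcal U_m[x^k]=\frac{(m)_k}{(c\mu T)^k}.
$$

Then $\mathcal U_m[xf]=m\,\mathcal U_{m-1}[f]/(c\mu T)$. Since $\mu_n\pi_n=c\mu x\pi_{n-1}$ and $\sum_n\pi_n=1$, it follows that

$$
\widehat P_n=\mathcal U_M[\pi_n]. \tag{3.2}
$$

In other words, one expands Erlang's formula in powers of the load and replaces $M^k$ by $(M)_k$. Only finitely many terms survive.

**Theorem 1.** *Fix $c$, $\rho\in(0,1)$ and a cycle time satisfying (H1). Let $\mu=M/(c\rho T)$, so that $\gamma:=\gamma(\lambda)$ is a fixed positive multiple of $M$. For every $p\ge0$ and $\varepsilon\in(0,1)$ there are constants $a,C>0$ such that, for all $M\ge1$,*

$$
\sum_{n\ge0}(1+n)^p\,|P_n-\widehat P_n|\le C\,\widetilde{\mathcal F}\big((1-\varepsilon)\gamma\big)+Ce^{-aM}, \tag{3.3}
$$

$$
\mathbb E[Q]-\widehat m\ge C^{-1}\,\widetilde{\mathcal F}\big((1+\varepsilon)\gamma\big)-Ce^{-aM}. \tag{3.4}
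$$

For diffusion with instantaneous refractory times, (2.1) gives $\log\widetilde{\mathcal F}(s)=-x_0\sqrt{s/D}+O(1)$. Letting $M\to\infty$ and then $\varepsilon\to0$, we find

$$
\mathbb E[Q]-\widehat m=\exp\Big[-(1+o(1))\,x_0\sqrt{\gamma/D}\Big]. \tag{3.5}
$$

The left-hand side of (3.3) has the same exponential order for every $p\ge1$. For one server the exponent is

$$
x_0\sqrt{\gamma/D}=\big(\rho^{-1/2}-1\big)\sqrt{\frac{2x_0M}{2L-x_0}}.
$$

With a nonzero refractory time, (3.5) remains an upper bound on the size of the error. In the units $\mu=D=1$ of [1], this limit corresponds to enlarging the interval in proportion to $\sqrt M$ at fixed $x_0/L$.

All moments are now explicit up to an error of this order. For one server, $\sum_{j\ge n}\pi_j=x^n$, so

$$
\sum_{j\ge n}\widehat P_j=\frac{(M)_n}{(\mu T)^n},\qquad \widehat m=\sum_{n=1}^M\frac{(M)_n}{(\mu T)^n}. \tag{3.6}
$$

Summing the identity $(M)_{n+1}=(M-n)(M)_n$ against $(\mu T)^{-n}$ shows that the variance of $\widehat P$ is

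$$
2M-(2\mu T-2M+1)\,\widehat m-\widehat m^{\,2}.
$$

For two servers, Erlang's mean is $2x/(1-x^2)$, and hence $\widehat m=2\sum_{k\text{ odd}}(M)_k/(2\mu T)^k$.

### 3.2. Comparison with the Poisson and renewal approximations

Consider diffusive searchers. Let $g$ grow at most polynomially and put $f(x)=\sum_ng(n)\pi_n(x)$. Theorem 1 and the expansion at the end of appendix B give

$$
\mathbb E[g(Q)]=f(\rho)-\frac{\rho^2f''(\rho)}{2M}+O(M^{-2}). \tag{3.7}
$$

For one server this yields

$$
\mathbb E[Q]=\frac{\rho}{1-\rho}-\frac{\rho^2}{(1-\rho)^3M}+O(M^{-2}). \tag{3.8}
$$

The renewal approximation of [1] instead uses independent intervals with survival function

$$
\Psi(t)=[1-F(t)]\Big(\frac1T\int_t^\infty[1-F(u)]\,du\Big)^{M-1}.
$$

Its mean queue length is $\rho/(1-\sigma^*)$, where $\sigma^*\in(0,1)$ solves $\mu\widetilde\Psi(\mu(1-\sigma^*))=1$. Since $F$ vanishes to all orders at the origin, for $y\le M^{1/4}$ we have

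$$
\Psi(y/\lambda)=e^{-y}\Big[1+\frac{y-y^2/2}{M}+O\Big(\frac{1+y^4}{M^2}\Big)\Big].
$$

Larger values of $y$ contribute negligibly to the Laplace transform. With $b=1+(1-\sigma^*)/\rho$, the equation for $\sigma^*$ becomes $\rho=b^{-1}+(b-1)/(Mb^3)+O(M^{-2})$. Solving it gives

$$
\frac{\rho}{1-\sigma^*}=\frac{\rho}{1-\rho}-\frac{\rho^2}{(1-\rho)M}+O(M^{-2}). \tag{3.9}
$$

The correction in (3.9) is only $(1-\rho)^2$ times the true correction in (3.8). At $\rho=0.9$, for example, it accounts for one per cent of the effect.

## 4. The effects of repeated deliveries

We now prove theorem 1. The idea is to restrict attention to a time window and replace the searchers, one by one, with searchers that deliver only once. Throughout, $|g(n)|\le(1+n)^p$. The positive constants $a$ and $C$ may change from line to line, but they do not depend on $M$ or $g$. It suffices to consider large $M$.

### 4.1. Comparison with Poisson arrivals

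Choose $\eta\in(0,1/6)$ so small that $\lambda_\pm=(1\pm3\eta)\lambda$ satisfy

$$
\lambda_+<c\mu,\qquad \gamma(\lambda_+)\ge(1-\varepsilon)\gamma,\qquad \gamma(\lambda_-)+7\eta\lambda\le(1+\varepsilon)\gamma .
$$

By (H1), we can choose $0<h\le\eta T/2$ such that $F(h)\le\eta$ and the hazard rate of $\Delta$ is at most $1/T$ on $(0,h)$. Neither $\eta$ nor $h$ depends on $M$. We work in the window $(-h,0]$ and abbreviate $H_\pm=H_{\lambda_\pm}$ and $\gamma_\pm=\gamma(\lambda_\pm)$.

A *one-shot searcher* delivers exactly once, at a time uniformly distributed on $(-h,T-h)$. For a stationary searcher, the time from $-h$ to the first delivery has density $[1-F(u)]/T$. For both types, the hazard rate of the first delivery in the window therefore lies between $(1-\eta)/T$ and $1/(T-h)$. Later deliveries have hazard rate at most $1/T$.

Consequently, any mixture of at most $M$ searchers of the two types has conditional intensity at most $\lambda_+$. A mixture of $M-1$ searchers has intensity at least $(M-1-\eta M)(1-\eta)/T\ge\lambda_-$ as long as at most $\eta M$ deliveries have occurred.

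We construct the set $\omega$ of deliveries by retaining the points of a planar Poisson process that lie below the conditional intensity. This standard thinning construction gives Poisson processes $\Pi_-\subset\Pi_+$ of rates $\lambda_\pm$ with $\omega\subset\Pi_+$. For $M-1$ searchers it also gives

$$
\Pi_-\subset\omega\quad\text{on the event }\mathcal G=\{|\Pi_+|\le\eta M\}. \tag{4.1}
$$

Since $\lambda_+h\le3\eta M/4$, the Poisson tail bound gives $\mathbb P[\mathcal G^c]\le e^{-aM}$.

### 4.2. Replacing one searcher

For a finite set $\omega$ of deliveries, let $Q^\omega(s)$ be the queue started empty at $-h$. Put $\phi(\omega)=\mathbb E[g(Q^\omega(0))]$, where the average is over the service clocks.

Between deliveries the queue has generator $G_0$. At a delivery it is acted on by $J$, which commutes with $\nabla$. Equation (2.4) and the Feynman–Kac formula thus give the effect of one additional delivery:

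$$
\mathcal D_t(\omega):=\phi(\omega\cup\{-t\})-\phi(\omega)=\mathbb E\Big[\nabla g(Q^\omega(0))\,e^{-\int_{-t}^0V(Q^\omega(s))\,ds}\Big]. \tag{4.2}
$$

Since $V$ is nonincreasing, the exponential factor is nondecreasing in $\omega$ and in the initial content.

Let $\omega$ be generated by a mixture of $M-1$ searchers. Adding a one-shot searcher changes $\mathbb E[\phi]$ by $T^{-1}\int_0^h\mathbb E[\mathcal D_t(\omega)]\,dt$. To add a stationary searcher, insert its deliveries in order from the latest to the earliest. By Campbell's formula [20], the change is $T^{-1}\int_0^h\mathbb E[\mathcal D_t(\omega\cup N^t)]\,dt$. Here $N^t$ consists of the deliveries in $(-t,0]$ of a searcher that begins a cycle at $-t$. The difference between the two changes is

$$
r=\frac1T\int_0^h\mathbb E\big[\mathcal D_t(\omega\cup N^t)-\mathcal D_t(\omega)\big]\,dt. \tag{4.3}
$$

Let $Q_h^\circ$ be the content at time $0$ when all $M$ searchers are one-shot. Then $\mathbb E[g(Q_h)]-\mathbb E[g(Q_h^\circ)]$ is a sum of $M$ terms of the form (4.3).

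### 4.3. Upper bound

The integrand in (4.3) vanishes unless the cycle begun at $-t$ has length $u\le t$. Condition on $u$. Apart from the delivery at $-t+u$, the set $\omega\cup N^t$ has intensity at most $\lambda_+$.

We bound $|\nabla g|$ by the increasing function $w(n)=2(2+n)^p$. We then replace the other deliveries by $\Pi_+$ and start the queue from its Erlang steady state. By monotonicity and (2.5), each of the two terms in (4.3) has conditional expectation bounded in modulus by

$$
\big\langle1,\,e^{uH_+}J\,e^{(t-u)H_+}w\big\rangle\le\rho^{-1/2}\|w\|\,e^{-\gamma_+t}.
$$

The inner product is that of $\ell^2(\pi(\lambda_+/c\mu))$, in which $\|w\|\le C$. Summing over the searchers gives

$$
\big|\mathbb E[g(Q_h)]-\mathbb E[g(Q_h^\circ)]\big|\le C\lambda\int_0^\infty F(t)e^{-\gamma_+t}dt=\frac{C\lambda}{\gamma_+}\widetilde{\mathcal F}(\gamma_+)\le C\widetilde{\mathcal F}\big((1-\varepsilon)\gamma\big). \tag{4.4}
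$$

### 4.4. Lower bound

Take $g(n)=n$, so that $\mathcal D_t$ is nondecreasing in $\omega$. Keeping only the first point of $N^t$ gives a lower bound for (4.3). Write this point as $-v$, where $t=u+v$, and restrict to $1/\mu\le v\le2/\mu$ and $u\le h-2/\mu$. We need a lower bound on the mean of the nonnegative variable

$$
\Xi=e^{-\int_{-t}^0V(Q^{\omega\cup\{-v\}})\,ds}-e^{-\int_{-t}^0V(Q^{\omega})\,ds}.
$$

Let $Q'$ be the queue driven by $\Pi_-$ and started empty at $-t$. Consider four independent events:

1. The queue driven by $\Pi_+$, started empty at $-h$, is empty at $-t$.
2. The process $\Pi_+\setminus\Pi_-$ has no points in $(-t,0]$.
3. $Q'(-v)=0$.
4. In $(-v,0]$, no clock rings and $\Pi_-$ has exactly $c-1$ points, all before $-v/2$.

If these events and $\mathcal G$ occur, then $Q^\omega=Q'$ on $[-t,0]$. During $(-v/2,0]$, the two queues in $\Xi$ hold $c$ and $c-1$ resources respectively. Hence

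$$
\Xi\ge e^{-\int_{-t}^{-v}V(Q')\,ds}\,e^{-\mu v/2}\big(1-e^{-\mu v/2}\big).
$$

The first event has probability at least $\pi_0(\lambda_+/c\mu)$. The second has probability $e^{-6\eta\lambda t}$, and the fourth has probability at least $C^{-1}$. The third, weighted by the exponential functional of $Q'$, contributes the matrix element $e^{uH_-}(0,0)$.

The first basis vector of a Jacobi matrix is cyclic, so the support of its spectral measure contains $\gamma_-$. Moreover, $H_-/\mu$ does not depend on $M$. It follows that $e^{uH_-}(0,0)\ge C^{-1}e^{-(\gamma_-+\eta\lambda)u}$ for all $u\ge0$. Combining these estimates with (4.1),

$$
\mathbb E[\Xi]\ge C^{-1}e^{-(1+\varepsilon)\gamma u}-e^{-aM}.
$$

We integrate over $v$ and against $F(du)$, and sum over the $M$ searchers. Since $\lambda/\mu$ is constant and cycles longer than $h-2/\mu$ contribute $O(e^{-aM})$ to the Laplace transform, we obtain

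$$
\mathbb E[Q_h]-\mathbb E[Q_h^\circ]\ge C^{-1}\widetilde{\mathcal F}\big((1+\varepsilon)\gamma\big)-Ce^{-aM}. \tag{4.5}
$$

### 4.5. Removing the window

Appendix A shows that $\mathbb E[e^{aQ}]\le C$ uniformly in $M$. Let $Q^{[j]}$ be the content at time $0$ when the queue starts from $j$ at time $-h$. As in (4.2), comparison with $\Pi_+$ and (2.5) give

$$
\mathbb E\big[Q^{[j+1]}-Q^{[j]}\big]\le(e^{hH_+}1)(j)\le C\rho^{-j/2}e^{-\gamma_+h},
$$

where we used $\pi_j(\lambda_+/c\mu)\ge\pi_0(\lambda_+/c\mu)\rho^j$. The steady-state content at time $-h$ has the same law as $Q$. Hence, for every $k$,

$$
\mathbb P[Q\ne Q_h]\le\mathbb P[Q>k]+\mathbb E\big[Q^{[k]}-Q^{[0]}\big]\le Ce^{-ak}+C\rho^{-k/2}e^{-\gamma_+h}.
$$

Taking $k$ to be the integer part of a small multiple of $M$ makes this $O(e^{-aM})$. Since $Q_h\le Q$, the Cauchy–Schwarz inequality yields

$$
\big|\mathbb E[g(Q)]-\mathbb E[g(Q_h)]\big|\le Ce^{-aM}. \tag{4.6}
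$$

Finally, appendix B shows that

$$
\Big|\mathbb E[g(Q_h^\circ)]-\sum_ng(n)\widehat P_n\Big|\le Ce^{-aM}. \tag{4.7}
$$

Combining (4.4), (4.6) and (4.7) and taking the supremum over $g$ proves (3.3). Using (4.5) in place of (4.4) proves (3.4). $\square$

## 5. The approach to blow-up

Theorem 1 keeps $\rho$ fixed. For one server, we can also let the system approach the blow-up threshold. Note that $\mu T(1-\rho)^2=M(1-\rho)^2/\rho$.

**Theorem 2.** *Let $c=1$ and $\rho<1$.*

*(a) For every cycle-time distribution and all $M,n\ge1$,*

$$
\mathbb P[Q\ge n]\ge\frac{(M)_n}{(\mu T)^n}. \tag{5.1}
$$

*(b) Under (H2), there are $a,b,C>0$, depending only on $F$, such that $\mu T(1-\rho)^2\ge b$ implies*

$$
0\le\frac{\mathbb E[Q]}{\widehat m}-1\le C\,\widetilde{\mathcal F}\big(a\mu(1-\rho)^2\big). \tag{5.2}
$$

*(c) If $\mu T(1-\rho)^2\to0$, then $\mathbb E[Q]/\widehat m\to\infty$.*

*Proof.* Fix $\mu$, and let $Q^{(m)}$ be the steady-state content with $m\le M$ searchers. Let $Q_-^{(m)}$ be the content just before a typical delivery. Upward and downward crossings of each level occur at equal rates [20]. Summing over levels gives

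$$
\mathbb P[Q^{(m)}\ge n]=\frac m{\mu T}\,\mathbb P[Q_-^{(m)}\ge n-1]. \tag{5.3}
$$

Seen from a delivery, the other searchers and the service clock are still stationary and independent. The earlier deliveries of the arriving searcher have ages $t_1<t_2<\cdots$, which are partial sums of independent cycle times. Let $N^0(t)$ count these ages up to $t$. Let $Y$ be the process $X$ formed with only the other $m-1$ searchers. By (2.2),

$$
Q_-^{(m)}=\sup_t\,[Y(t)+N^0(t)]\ge\sup_tY(t)\stackrel d=Q^{(m-1)}.
$$

Induction in (5.3) proves (a).

For (b), put $d_m=\mathbb E[Q_-^{(m)}]-\mathbb E[Q^{(m-1)}]\ge0$. Summing (5.3) over $n$ gives

$$
\mathbb E[Q^{(m)}]=\frac{m}{\mu T}\big(1+\mathbb E[Q^{(m-1)}]+d_m\big).
$$

Iterating, we obtain the exact identity

$$
\mathbb E[Q]-\widehat m=\sum_{k=1}^M\frac{(M)_k}{(\mu T)^k}\,d_{M-k+1}. \tag{5.4}
$$

The relative error is therefore at most $\max_md_m$.

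Let $Y+N^0$ attain its supremum at $t^*$, and put $n=N^0(t^*)$. The two suprema above differ by at most $n$. If $n\ge1$, then $t^*\ge t_n$ and $Y(t^*)\ge-n$. Adding independent searchers, we can bound $Y$ by a copy of the $M$-searcher process $X$ that is independent of $N^0$. With $\beta=1-\rho$, lemma A.2 then gives

$$
d_m\le\sum_{n\ge1}n\,\mathbb P\Big[\sup_{t\ge t_n}X(t)\ge-n\Big]\le C\sum_{n\ge1}n\Big[e^{a}\,\widetilde{\mathcal F}(a\mu\beta^2/2)\Big]^n.
$$

For sufficiently large $b$, the expression in square brackets is at most $1/2$. The series is then at most four times its first term, which proves (b).

For (c), the hypothesis implies $\beta\to0$ and $M\beta^2\to0$. On the one hand,

$$
\widehat m\le\sum_{k\ge1}e^{-k(k-1)/(2M)}\le3\sqrt M.
$$

On the other hand, Jensen's inequality gives $\mathbb E[Q]\ge\mathbb E[(\lambda t-S(t))^+]$ for every $t$. At $\mu t=\beta^{-2}$, the central limit theorem bounds this below by a positive multiple of $1/\beta$. Hence the ratio diverges. $\square$

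Part (a) shows that $\mathbb E[Q]-\widehat m$ is exactly the Wasserstein distance between $P$ and $\widehat P$.

Part (b) gives a quantitative form of Newell's criterion. With $y=k(k-1)/(2M)$, we have $1-y\le(M)_k/M^k\le1-y+y^2/2$. We sum these inequalities against $\rho^k$ and apply (5.2). For diffusive searchers satisfying (H2), the result is

$$
\mathbb E[Q]=\frac\rho{1-\rho}\bigg[1-\frac{\rho}{M(1-\rho)^2}+O\Big(\frac1{M^2(1-\rho)^4}\Big)\bigg], \tag{5.5}
$$

uniformly in $M$ and $\rho$ as $M(1-\rho)^2\to\infty$.

## 6. Discussion

In this study we determined the steady state of the many-searcher model without treating its arrivals as a renewal process. To every order in $1/M$, the diffusive search enters only through its mean cycle time. The first further dependence comes from a searcher that delivers twice before the queue has forgotten the first delivery. The weight of such returns is the Laplace transform of the cycle time at the relaxation rate of the queue, as (3.3) and (3.4) make precise.

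The results have limitations. We have not computed the constants in the error bounds, so they do not certify accuracy for small populations such as the example with $M\le9$ in [1]. Theorem 1 keeps $c$ and $\rho$ fixed, and for $c\ge2$ some $\widehat P_n$ can be negative outside its asymptotic regime. The window in which $M(1-\rho)^2$ stays of order one is not described by our formula, and the Gaussian limit of [13] is the natural starting point there. Extending theorem 2 to several servers, and theorem 1 to searchers with different initial positions, are two directions for future work.

## Appendix A. Uniform moment bounds

Let $N(t)$ and $N^0(t)$ count the deliveries of one searcher in an interval of length $t$, starting in steady state and at the beginning of a cycle respectively.

**Lemma A.1.** *Under (H2), there are $\theta_0\in(0,1]$ and $K>0$ such that $\mathbb E[e^{\theta N(t)}]\le\exp[\theta(1+K\theta)t/T]$ for all $t\ge0$ and $0\le\theta\le\theta_0$.*

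*Proof.* Telescoping over the deliveries and applying Campbell's formula gives

$$
\mathbb E[e^{\theta N(t)}]=1+\frac{e^\theta-1}T\int_0^t\mathbb E[e^{\theta N^0(u)}]\,du. \tag{A.1}
$$

Let $s$ solve $e^\theta\widetilde{\mathcal F}(s)=1$. Condition (H2) implies $\mathbb E[\Delta^2]\le2RT$, so $s=\theta/T+O(\theta^2)$.

If $t_n$ is the end of the $n$th cycle, then $e^{\theta n-st_n}$ is a positive martingale with mean one. Stop it at $n=N^0(u)+1$. Given the history up to time $u$, the overshoot $t_n-u$ has mean at most $R$. Optional stopping and Jensen's inequality therefore give $\mathbb E[e^{\theta N^0(u)}]\le e^{s(u+R)}$.

The right-hand side of (A.1) is thus at most $1+q(e^{st}-1)$, where $q=(e^\theta-1)e^{sR}/(sT)=1+O(\theta)$. By Bernoulli's inequality, this is at most $e^{\max(q,1)st}$. $\square$

**Lemma A.2.** *Let $A$ be a counting process with stationary increments, and let $S$ be an independent Poisson process of rate $\nu$. Suppose that $\rho<1$ and*

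$$
\mathbb E[e^{\theta A(t)}]\le\exp[\theta(1+K\theta)\rho\nu t],\qquad t\ge0,\quad 0\le\theta\le\theta_0\le1.
$$

*Put $X=A-S$ and $\beta=1-\rho$. There are $a,C>0$, depending only on $\theta_0$ and $K$, such that*

$$
\mathbb E\Big[\exp\Big(a\beta\sup_{t\ge u}X(t)\Big)\Big]\le Ce^{-a\beta^2\nu u/2},\qquad u\ge0.
$$

*Proof.* With $K'=K+1/2$, we have

$$
\mathbb E[e^{\theta X(t)}]\le\exp[\nu t(-\beta\theta+K'\theta^2)]. \tag{A.2}
$$

Take $a=\min\{\theta_0/13,\,1/(4K')\}$ and $\ell=1/(\nu\beta^2)$. We first bound $W=\sup_{t\le\ell}X(t)$.

Choose the integer $I$ with $1/\beta\le2^I<2/\beta$. For $0\le j\le I$, divide $[0,\ell]$ into $2^j$ equal intervals, and let $\xi_j$ be the largest positive part of an increment of $X$ over one of them. Define $\xi_*$ in the same way for $A(t)-\rho\nu t$ at level $I$. The dyadic expansion of $t$ and the monotonicity of $A$ and $S$ give

$$
W\le\xi_0+\dots+\xi_I+\xi_*+1/\beta .
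$$

Put $\theta_j=\theta_0\beta2^{(j-1)/2}\le\theta_0$. Bounding a maximum by a sum and using (A.2), we get $\mathbb E[e^{\theta_j\xi_j}]\le2^{j+1}e^{K'}$. The hypothesis on $A$ gives the same bound for $\xi_*$ with $j=I$. The weights $2a\beta/\theta_j$ decay geometrically, and their sum, with $j=I$ counted twice, is at most one. Hölder's inequality therefore gives $\mathbb E[e^{2a\beta W}]\le C$.

Now divide $[u,\infty)$ into blocks of length $\ell$. By (A.2), $\mathbb E[e^{2a\beta X(t)}]\le e^{-a\beta^2\nu t}$. By stationarity of the increments and the Cauchy–Schwarz inequality, block $i\ge0$ contributes at most $Ce^{-a\beta^2\nu(u+i\ell)/2}$. Summing over $i$ completes the proof. $\square$

Under (H2), lemma A.1 verifies the hypothesis of lemma A.2 with $\nu=c\mu$.

For theorem 1 we do not assume (H2). We replace $\Delta$ by $\min(\Delta,b)$, which satisfies (H2) and can only increase the right-hand side of (A.1). For large $b$, the resulting traffic intensity is still below one. Lemma A.2 with $u=0$ and (2.2) then give $\mathbb E[e^{aQ}]\le C$ uniformly in $M$.

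## Appendix B. Steady state for one-shot searchers

### B.1. Zeros of the normalising polynomial

The Taylor series of Erlang's formula need not converge at $x=\rho$. To control (3.2), we must locate the zeros of $Z_c$.

**Lemma B.1.** *The polynomial $Z_c$ has no zeros in the Szegő region $\Sigma=\{x:|x|\le1,\ |xe^{1-x}|\le1\}$.*

*Proof.* Write $x=1-y+iv$. Then $x\in\Sigma$ if and only if $y\ge0$ and $v^2\le y^2\psi(y)$, where

$$
\psi(y)=4\int_0^1(1-s)e^{-2ys}\,ds-1 .
$$

The function $\psi$ is decreasing and $\psi(0)=1$. Hence, for $x\in\Sigma$, we have $|v|\le y$, and the segment from $1$ to $x$ lies in $\Sigma$.

Put $\chi(x)=e^{-cx}Z_c(x)$. Differentiation gives $\chi'(x)=-1+\zeta(x)$, where

$$
\zeta(x)=(xe^{1-x})^c\,e^{-c}\sum_{k\ge c}\frac{c^kx^{k-c}}{k!}.
$$

On $\Sigma$ we have $|\zeta|\le\zeta(1)=\mathbb P[E_c\le c]$, where $E_c$ is a sum of $c$ independent unit exponentials. The survival function $\bar F_c$ of $E_c$ is log-concave. Jensen's inequality gives $\log\bar F_c(c)\ge\mathbb E[\log\bar F_c(E_c)]=-1$, so $|\zeta|\le1-e^{-1}<1/\sqrt2$. Integrating along the segment and using $|1-x|\le\sqrt2\,y$,

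$$
\operatorname{Re}\chi(x)\ge\chi(1)+y-\sqrt2\,y\,(1-e^{-1})\ge\chi(1)>0.\qquad\square
$$

### B.2. Proof of (4.7)

Let $q_k$ be the mean of $g$ at time $0$, given $k$ independent uniform deliveries in the window and an initially empty queue. Then $|q_k|\le(1+k)^p$. For Poisson arrivals of rate $z=c\mu x$, the corresponding mean is the entire function

$$
f_h(x)=e^{-zh}\sum_{k\ge0}\frac{(zh)^k}{k!}\,q_k .
$$

For any $f$ analytic near the origin, Cauchy's formula gives

$$
\mathcal U_M[f]=\frac{M!\,e^M}{M^M}\,\frac1{2\pi i}\oint f(\rho w)\,(we^{1-w})^{-M}\,\frac{dw}w, \tag{B.1}
$$

and the prefactor is $O(\sqrt M)$. Extracting the coefficient of $w^M$ in $e^{Mw}f_h(\rho w)$ shows that

$$
\mathcal U_M[f_h]=\sum_{k=0}^M\binom Mk\Big(\frac hT\Big)^k\Big(1-\frac hT\Big)^{M-k}q_k=\mathbb E[g(Q_h^\circ)].
$$

For $f=\sum_ng(n)\pi_n$, equation (3.2) gives $\mathcal U_M[f]=\sum_ng(n)\widehat P_n$. It remains to compare the two integrals.

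First consider $x$ near $\rho$. Since $f_h(x)=(e^{hG_z}g)(0)$, equation (2.4) gives

$$
f_h(x)=g(0)+z\int_0^h(e^{tH_z}\nabla g)(0)\,dt .
$$

This extends to complex $z$, because $H_z=H_\lambda+(z-\lambda)\nabla$ is bounded on $\ell^2(\pi(\rho))$. By (2.5), $\|e^{tH_z}\|\le e^{-\gamma t/2}$ whenever $|z-\lambda|\le\gamma/(2+2\rho^{-1/2})$. Thus, in a disc about $\rho$ whose radius does not depend on $M$, the functions $f_h$ converge to an analytic limit as $h\to\infty$. The limit equals $f$ for real $x$, and hence throughout a possibly smaller disc. For our fixed $h$, we conclude that on this disc

$$
|f_h(x)-f(x)|\le Ce^{-\gamma h/2}\le Ce^{-aM}. \tag{B.2}
$$

Next we choose the contours. For $f_h$ we use the unit circle. On it,

$$
|f_h(\rho e^{i\theta})|\le CM^pe^{M(h/T)(1-\cos\theta)},\qquad |we^{1-w}|^{-M}=e^{-M(1-\cos\theta)}.
$$

Since $h<T/2$, the part outside any fixed arc about $w=1$ contributes $O(e^{-aM})$.

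For $f$, note that $se^{1-s\cos\theta}$ is increasing for $0\le s\le1$. Therefore $\Sigma=\{se^{i\theta}:0\le s\le s_0(\theta)\}$ for a continuous function $s_0$, with $s_0(0)=1$ and $s_0(\theta)<1$ otherwise. We use the contour

$$
\Gamma:\quad w=\min\{1,\,s_0(\theta)/\rho\}\,e^{i\theta},\qquad-\pi\le\theta\le\pi .
$$

If $w$ lies on or inside $\Gamma$, then $\rho w\in\Sigma$ and $|\rho w|\le\rho$. By lemma B.1 and (2.3), $f(\rho w)$ is analytic there and bounded uniformly in $g$. The contour agrees with the unit circle near $w=1$, and $|we^{1-w}|>1$ at all of its points other than $w=1$. By compactness, the part outside a fixed arc about $w=1$ again contributes $O(e^{-aM})$.

On a sufficiently short common arc, (B.2) shows that the two integrals differ by $O(e^{-aM})$. This proves (4.7).

Finally, on $\Gamma$ we have $|we^{1-w}|^{-M}\le e^{-aM|w-1|^2}$. Hence the remainder after the cubic Taylor polynomial of $f$ at $\rho$ contributes $O(M^{-2})$ to (B.1). Direct calculation gives

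$$
\mathcal U_M[x-\rho]=0,\qquad \mathcal U_M[(x-\rho)^2]=-\frac{\rho^2}M,\qquad \mathcal U_M[(x-\rho)^3]=\frac{2\rho^3}{M^2}.
$$

Together with theorem 1, this proves (3.7).
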